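\documentclass{amsart}
\usepackage{amssymb}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}[1]{\textbf{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Isotopic Meshing by Transversal Cuts]{Isotopic Meshing of Singular Algebraic Curves\\ by Transversal Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burr, Choi, Galehouse and Yap showed that a real algebraic plane curve with arbitrary isolated singularities can be meshed, with the correct isotopy type, by a purely numerical subdivision algorithm. We give a short proof of this theorem. Instead of halving boxes, we cut them along lines transversal to the curve. Such lines exist by Sard's theorem, and interval arithmetic finds them. In each cell the curve is then a set of disjoint arcs or a star, so the isotopy can be assembled cell by cell. One elementary evaluation bound locates the singular points and certifies their branching degrees. The same proof covers nonsingular $C^1$ curves in regions that need not be simply connected. For algebraic curves it also gives the exact isotopy type in the input region, with no enlargement and no assumption on the boundary.
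\end{abstract}

\maketitle

\section{Introduction}

Let $S=f^{-1}(0)$ be the curve defined by a function $f:\RR^2\to\RR$, let $R$ be a bounded region, and let $\eps>0$. To \dt{mesh} $S$ in $R$ is to compute a straightline graph $G$ that is (1) ambient isotopic to $S\cap R$ and (2) within Hausdorff distance $\eps$ of it. The mesh is \dt{weak} if (1) and (2) hold only after $R$ is replaced by a slight enlargement $R^+$, isotopic to $R$.

Algebraic meshing methods compute resultants or work with algebraic numbers. A \dt{purely numerical} method does neither. Following Plantinga and Vegter \citep{PV}, it may use
\begin{itemize}
\item[(i)] the sign of $f$ at dyadic points, and
\item[(ii)] interval enclosures of $f$ and its first derivatives on dyadic boxes.
\end{itemize}
If $f$ is an integer polynomial, it may also use a priori bounds, given by formulas in the degree and height, as stopping criteria.

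The algorithms of Snyder \citep{Snyder}, Plantinga and Vegter \citep{PV}, and Lin and Yap \citep{LY} treat nonsingular curves. Burr, Choi, Galehouse and Yap \citep{BCGY} removed this restriction. Their main theorem is that a purely numerical subdivision algorithm computes a weak mesh of any square-free $f\in\ZZ[X,Y]$ with no singular point on $\partial R$. It also isolates the singular points and finds their branching degrees. When $R$ contains no singular point, $f$ need only be a $C^1$ function supporting (i) and (ii). The later numerical algorithms known to us \citep{LSVY,IMP,BB} aim at efficiency and allow only special singularities.

The proof in \citep{BCGY} has three parts. The first extends the non-local isotopy argument of \citep{PV} to regions with boundary, by perturbing $f$ and classifying the boxes of a collar. The second isolates singular points, using a bound on critical values and a mountain pass theorem. The third counts branches in an annulus, whose size comes from a multivariate zero bound of Brownawell and Yap.

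This paper proves the same theorem (Theorem~\ref{thm:main}) with a different algorithm that needs none of these tools. The case analysis in \citep{BCGY} arises because the curve may touch the sides of a fixed quadtree in any way. We move each cut until it is transversal. After that, the curve can be read off in each cell separately. The singular cells require only Liouville's inequality for the roots of one univariate polynomial, which is never computed. With a little more work we obtain a true mesh of every algebraic curve in every region (Theorem~\ref{thm:strong}), which goes beyond \citep{BCGY}.

Most of the ingredients have precedents. Cell-by-cell meshing by parametrizability is Snyder's method \citep{Snyder}; his algorithm can fail to halt when the curve is tangent to a cut. Moving subdivision points away from trouble is familiar in real root isolation \citep{EKK}. The conic structure of a singular point is classical \citep{Milnor}, and boxes around singular points are used in \citep{SW,AMW,CLP}, where they are found by algebraic means. Inequality \eqref{eq:cofactor} is the cofactor estimate used in \citep{BES}. From \citep{BCGY} we take the plan of stopping at an a priori scale near singular points, but none of its lemmas. Our contribution is the certified choice of cuts, together with the reduction of the singular case to one elementary bound.

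\subsection{Overview of Paper}
\begin{itemize}
\item Section 2 fixes terminology and lists the classical facts we use.
\item Section 3 finds transversal cuts and describes the regular cells.
\item Section 4 proves the evaluation bound.
\item Sections 5 and 6 use it to locate singular points and to describe the curve near them.
\item Section 7 gives the algorithm and proves the main theorem.
\item Section 8 removes the enlargement for algebraic curves.
\item Section 9 concludes.
\end{itemize}

\section{Basic Terminology and Classical Facts}

A \dt{box} is a closed axis-parallel rectangle with dyadic corners, and $|B|$ is the length of the longer side of $B$. A \dt{region} is a finite union of boxes. We write $D^t=D+[-t,t]^2$. The norm $\|\cdot\|$ of a point is the maximum norm, and $\dist$ is the Euclidean Hausdorff distance. For a polynomial, $\|\cdot\|_1$ is the sum of the moduli of its coefficients.

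A \dt{box function} for $g$ assigns to each box $B$ a dyadic interval $\Box g(B)\supseteq g(B)$, and these intervals converge to $g(z)$ along any nested sequence of boxes shrinking to a point $z$. We write $f\in PV$ if $f$ is $C^1$, its sign at dyadic points is computable, and $f,f_X,f_Y$ have computable box functions. Integer polynomials are in $PV$. A point is \dt{singular} if $f=f_X=f_Y=0$ there. Its \dt{branching degree} is the number of arcs of $S$ that issue from it.

We write $T\approx T'$ if some continuous family of homeomorphisms of $\RR^2$, starting at the identity, carries $T$ onto $T'$. A \dt{crosscut} of a closed disk is a simple arc in it that meets the boundary exactly in its two ends. A \dt{star} in the disk consists of an interior point, the \dt{center}, and $k\ge0$ simple arcs, the \dt{rays}, from the center to the boundary. The rays share only the center, and each meets the boundary only at its far end.

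\medskip\noindent{\bf Classical Facts.}
\begin{itemize}
\item (Sard \citep{Sard}) The critical values of a $C^1$ function of one variable have measure zero.
\item (Jordan--Schoenflies \citep{Moise}) A crosscut divides a closed disk into two closed disks. A homeomorphism between the boundaries of two closed disks extends to the disks.
\item (Alexander) A homeomorphism $\Phi$ of $\RR^2$ that is the identity outside a bounded set is isotopic to the identity, through $z\mapsto s\Phi(z/s)$ for $0<s\le1$.
\item (Landau \citep{Yap}) If $E=a\prod_i(T-\alpha_i)$, then $|a|\prod_i\max(1,|\alpha_i|)\le\|E\|_1$.
\item (Cauchy) If $E\ne0$ and its nonzero coefficients have modulus at least $c$, then its nonzero roots have modulus at least $c/\|E\|_1$. Indeed, at such a root with $|z|\le1$, the lowest nonzero coefficient has modulus at most $|z|\,\|E\|_1$.
\end{itemize}

\begin{lemma}\label{lem:extend}
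Let $T,T'$ be subsets of a box $B$. Suppose both are finite unions of disjoint crosscuts, or both are stars with an even number of rays. Let $\phi:\partial B\cup T\to\partial B\cup T'$ be a homeomorphism that preserves $\partial B$ and takes center to center. Then $\phi$ extends to a homeomorphism of $B$.
\end{lemma}

\begin{proof}
If $T$ is one point, extend $\phi$ linearly along the segments from it to $\partial B$. Otherwise insert the arcs of $T$ one at a time; for a star, begin with two rays together. Each inserted arc is a crosscut of one of the disks formed so far, and an end on $\partial B$ determines which one. By induction, the disks cut out by $T$ correspond to those cut out by $T'$, with $\phi$ taking boundary onto boundary. Extend $\phi$ over each disk.
\end{proof}

\section{Transversal Cuts}

In this section we assume only that $f\in PV$. Every search in this paper uses the following procedure.

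\medskip\noindent
SIEVE for $g_1,\dots,g_r$ on a region $D$. Start with the boxes of $D$. In each round, split every box into four equal boxes, and drop each new box $B$ for which some $\Box g_i(B)$ excludes $0$. The remaining boxes are the \dt{survivors}.
\medskip

\begin{lemma}\label{lem:sieve}
Let $Z$ be the set of common zeros of the $g_i$ in $D$. The survivors always cover $Z$. A compact set that misses $Z$ misses the survivors from some round on.
\end{lemma}

\begin{proof}
The first claim is clear. If $z$ survives every round, K\"onig's lemma gives a nested sequence of survivors shrinking to $z$, so $z\in Z$. Thus the unions of the survivors are decreasing compact sets with intersection $Z$, and the second claim follows.
\end{proof}

A vertical segment is \dt{transversal} if $f$ and $f_Y$ have no common zero on it. For a horizontal segment we use $f_X$ instead. The zeros of $f$ on a transversal segment are simple, hence finite in number. We call them \dt{crossings}. A box is \dt{clean} if its sides are transversal and its corners are not on $S$. A clean box has an even number of crossings on its boundary, because $f$ changes sign at each.

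\begin{lemma}[Cuts]\label{lem:cut}
Let $D$ be a region with finitely many singular points. Let $J$ be a nonempty finite union of open intervals with dyadic ends, and let $\Lambda\subseteq D$ be a finite union of transversal horizontal segments with dyadic ends. We can compute a dyadic $c\in J$ such that $D\cap\{x=c\}$ is transversal and avoids the crossings on $\Lambda$. Its own crossings can be isolated to any precision. The same holds with the axes exchanged.
\end{lemma}

\begin{proof}
Let $Z=D\cap\{f=f_Y=0\}$. Near a nonsingular point of $Z$, the curve is a $C^1$ graph $x=h(y)$, and $h'=0$ at the points of $Z$. Countably many such graphs suffice. By Sard's theorem, the projection of $Z$ to the $x$-axis has measure zero. So some vertical line over $J$ misses $Z$.

Run the sieve for $f,f_Y$ on $D$ until the projection of the survivors fails to cover $J$. This happens by Lemma~\ref{lem:sieve}. The uncovered part of $J$ is open. Try its dyadic points $c$ in turn until $f\neq0$ wherever $x=c$ meets $\Lambda$. Only finitely many $c$ fail.

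The dropped boxes cover $D\cap\{x=c\}$, and on each of them $f\ne0$ or $f_Y\ne0$. So this set is transversal, and it is divided into intervals on which $f$ is nonzero or strictly monotone. Signs at their ends detect the crossings, and bisection refines them.
\end{proof}

\begin{lemma}[Regular cells]\label{lem:regular}
Let $B$ be a clean box on which $f_Y\ne0$. The crossings on $\partial B$ have distinct $x$-coordinates. If they are $u_1,\dots,u_{2k}$ from left to right, then $S\cap B$ consists of $k$ disjoint crosscuts, the $i$th joining $u_{2i-1}$ to $u_{2i}$.
\end{lemma}

\begin{proof}
The set $S\cap B$ is a compact $1$-manifold whose boundary is the set of crossings. It meets each vertical line at most once. So its components are arcs, and they project homeomorphically onto disjoint intervals.
\end{proof}

\section{An Evaluation Bound}

In Sections 4--6, $f\in\ZZ[X,Y]$ is square-free and involves both variables. (A square-free polynomial in one variable has no singular point.) Let $d\ge2$ bound its degree, and choose $M\ge1$ with $R^1\subseteq[-M,M]^2$. Put
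\[
C=\text{a power of two}\ \ge\ d^2(2M)^d\|f\|_1,\qquad
\gamma=C^{-48d^4},\qquad \delta_0=\gamma/C .
\]

The resultants $P(X)=\Res_Y(f,f_Y)$ and $Q(Y)=\Res_X(f,f_X)$ appear only in proofs. They are nonzero, because $f$ is square-free over $\QQ(X)$ and over $\QQ(Y)$ by Gauss's lemma. Each is a Sylvester determinant of order $r<2d$. Its entries have degree at most $d$, and the $1$-norms of the entries in a row sum to at most $d\|f\|_1$. So $P$ and $Q$ have degree at most $2d^2$ and $1$-norm at most $C^{2d}$.

Evaluate the Sylvester matrix of $P$ at $x$, and for each $j\ge1$ add to its last column $y^j$ times the column $j$ places to the left. The entries of the last column become $y^if(x,y)$ and $y^if_Y(x,y)$ with $i<d$. Hence $P(x)=0$ whenever $f=f_Y=0$ at $(x,y)$. For $q=(x,y)\in[-M,M]^2$, the cofactors of this column are at most $C^{r-1}$ in modulus, and $rM^d\le C$. Therefore
\begin{equation}\label{eq:cofactor}
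|P(x)|\le C^{2d}\max(|f(q)|,|f_Y(q)|).
\end{equation}
The same statements hold for $Q(y)$ with $f_X$.

Let $A$ be the set of complex roots of $E(T)=P(T)Q(T)$. Every singular point lies in $A\times A$. The next lemma is a form of Liouville's inequality (see \citep[Chap.~3]{Wald}), with its standard proof.

\begin{lemma}\label{lem:bound}
Let $g\in\ZZ[X,Y]$ have degree at most $d$ and $\|g\|_1<C$. For $\alpha,\beta\in A$, either $g(\alpha,\beta)=0$ or $|g(\alpha,\beta)|\ge\gamma$. In particular, distinct elements of $A$ are at least $\gamma$ apart.
\end{lemma}

\begin{proof}
Write $E=a\prod_{i=1}^n(T-\alpha_i)$, where $n\le4d^2$ and $\|E\|_1\le C^{4d}$. Consider
\[
\Pi(T)=a^{2dn}\prod_{i,j=1}^n\bigl(T-g(\alpha_i,\alpha_j)\bigr).
\]
The coefficients of the product are symmetric integer polynomials in the $\alpha_i$, of degree at most $2dn$ in each. So $\Pi\in\ZZ[T]$. By Landau's inequality,
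\[
\|\Pi\|_1\le C^{n^2}\Bigl(|a|\prod_i\max(1,|\alpha_i|)\Bigr)^{2dn}
\le C^{n^2+8d^2n}\le 1/\gamma .
\]
Apply Cauchy's bound to $\Pi$. For the last claim, take $g=X-Y$.
\end{proof}

\section{Locating Singular Points}

\begin{lemma}[Marking]\label{lem:mark}
Given a dyadic $\rho$ with $0<\rho\le\delta_0/16$, we can compute a finite union $K$ of \dt{marked squares} such that:
\begin{enumerate}
\item[(a)] every singular point in $R$ lies in $K$;
\item[(b)] every marked square contains a singular point;
\item[(c)] neither coordinate projection of $K$ contains an interval longer than $4\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\rho^{2d^2}C^{-2d}$. Run the sieve for $f,f_X,f_Y$ on $R$ until every survivor $B$ has $|B|\le\rho$ and has $|f|,|f_X|,|f_Y|<\eta$ at its center $q$. This happens by Lemma~\ref{lem:sieve}, applied to the compact subset of $R$ where one of the three inequalities fails. Mark the square $q+[-\rho,\rho]^2$ for each survivor. Then (a) holds.

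For (b), let $q=(x,y)$. By \eqref{eq:cofactor}, $|P(x)|<\rho^{2d^2}$. Since $P$ is a nonzero integer polynomial of degree at most $2d^2$, it has a root $\alpha$ with $|\alpha-x|<\rho$. The conjugate $\bar\alpha$ also lies in $A$, and $|\alpha-\bar\alpha|<2\rho<\gamma$. So $\alpha$ is real. In the same way $Q$ has a real root $\beta$ with $|\beta-y|<\rho$. Thus $p=(\alpha,\beta)$ lies in the marked square. Each $g\in\{f,f_X,f_Y\}$ satisfies $|g_X|+|g_Y|\le C$ on $[-M,M]^2$, so
\[
|g(p)|<\eta+C\rho<\gamma .
\]
By Lemma~\ref{lem:bound}, $g(p)=0$. Hence $p$ is singular.

By (b), each projection of $K$ is covered by the intervals $[\alpha-2\rho,\alpha+2\rho]$ with $\alpha\in A\cap\RR$. These are disjoint, which gives (c).
\end{proof}

\section{The Curve Near a Singular Point}

\begin{lemma}[Singular cells]\label{lem:star}
Let $B\subseteq[-M,M]^2$ be a clean box with $|B|\le\delta_0$ that contains a singular point $p$. Then $S\cap B$ is a star with center $p$, and it has no other singular point. The branching degree of $p$ is the number of crossings on $\partial B$.
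\end{lemma}

\begin{proof}
Write $p=(\alpha,\beta)$ and $N(q)=\|q-p\|$, and let $S^*=S\cap\{0<N<\delta_0\}$. We make two observations.

(1) If $(x,y)\in S^*$ and $x\ne\alpha$, then $x\notin A$ by Lemma~\ref{lem:bound}. So $f_Y(x,y)\ne0$, and $x$ is a local coordinate on $S$ there. Likewise $y$ is a local coordinate where $y\ne\beta$. In particular $S^*$ is nonsingular.

(2) Each of the two lines of slope $\pm1$ through $p$ either lies in $S$ or misses $S^*$. Indeed,
\[
f(\alpha+T,\beta\pm T)=\sum_k c_k(\alpha,\beta)T^k,
\]
where the $c_k\in\ZZ[X,Y]$ have degree at most $d$ and $\sum_k\|c_k\|_1\le2^d\|f\|_1$. This polynomial in $T$ has $1$-norm at most $C$. By Lemma~\ref{lem:bound}, its nonzero coefficients have modulus at least $\gamma$. By Cauchy's bound, it is zero or has no root with $0<|T|<\delta_0$.

It follows that $N:S^*\to(0,\delta_0)$ is a local homeomorphism. Off the two lines, $N$ is locally $|x-\alpha|$ or $|y-\beta|$, and (1) applies. At a point of $S^*$ on one of the lines, $S$ is smooth and contains the line, so it coincides locally with the line. The map $N$ is also proper, so it is a finite covering of an interval. Hence $S^*$ is a disjoint union of finitely many paths $r(s)$, $0<s<\delta_0$, with $N(r(s))=s$. Put $r(0)=p$.

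Both coordinates are monotone along each path. To see this, let $\xi(s)$ be the first coordinate of $r(s)-p$, and take a maximal interval on which $\xi\ne0$. By (1), $\xi$ is locally injective there, hence strictly monotone. It starts from $0$, so it never returns to $0$, and the interval extends to $\delta_0$. The second coordinate is treated in the same way.

As $B$ is clean, $p$ is interior to $B$. So $N<\delta_0$ on $B$, and every path leaves $B$. By monotonicity, the parameters with $r(s)\in B$ form an initial interval, and so do those with $r(s)$ interior to $B$. Since $S\cap\partial B$ is finite, these intervals differ by one point. Thus each path meets $B$ in a single ray.
\end{proof}

\section{Overall Algorithm}

The input is a region $R$, a dyadic $\eps>0$ (or $\eps=\infty$), and a function $f$ of one of two kinds:
\begin{itemize}
\item[(N)] $f\in PV$, with no singular point in $R$;
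\item[(P)] $f\in\ZZ[X,Y]$ is square-free, with no singular point on $\partial R$.
\end{itemize}
A polynomial that omits a variable is treated under (N). The lines $x=a_i$ and $y=b_j$ through the corners of the boxes of $R$ form the \dt{grid}. So $R$ is a union of grid boxes $[a_i,a_{i+1}]\times[b_j,b_{j+1}]$.

\begin{itemize}
\item PHASE 1: COLLAR.
Run the sieve for $f,f_X,f_Y$ on $R^1$ until the survivors miss $\partial R$. Choose a dyadic $t$ with $0<t\le\min(1,\eps/2)$, less than a quarter of each grid spacing, such that the survivors miss $(\partial R)^t$. Every singular point in $R^t$ now lies in $R$.

\item PHASE 2: MARKING.
In case (N), put $K=\emptyset$ and $\delta=t$. In case (P), put $\delta=\min(\delta_0,t)$ and compute $K$ by Lemma~\ref{lem:mark} with $\rho=\delta/16$.

\item PHASE 3: SUBDIVISION.
Apply Lemma~\ref{lem:cut} in $R^t$ to choose transversal vertical lines at $a_i^-\in(a_i-t,a_i)$ and $a_i^+\in(a_i,a_i+t)$, all missing $K$. Choose horizontal lines at $b_j^\pm$ likewise, also avoiding the crossings on the vertical ones. Let $R^+$ be the union of the boxes $[a_i^-,a_{i+1}^+]\times[b_j^-,b_{j+1}^+]$ over the grid boxes of $R$. The chosen lines divide $R^+$ into clean boxes. To each box $B$, apply the first rule that fits:
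\begin{enumerate}
\item If $0\notin\Box f(B)$, then $B$ is an \dt{empty cell}.
\item If $|B|\le\eps/2$, and $0\notin\Box f_X(B)$ or $0\notin\Box f_Y(B)$, then $B$ is a \dt{regular cell}.
\item If $|B|\le\delta$ and $B$ meets $K$, then $B$ is a \dt{singular cell}.
\item Use Lemma~\ref{lem:cut} to divide $B$ into two clean boxes, and process both. The cut is perpendicular to the longer side, lies in its middle half, and misses $K$.
\end{enumerate}

\item PHASE 4: CONSTRUCTION.
Let $\Gamma$ be the union of the cell boundaries. Enclose each crossing $u$ in the interior of a dyadic segment $\sigma_u\subseteq\Gamma$, with midpoint $\tilde u$. Make these segments disjoint and free of cell corners.

In a regular cell with $f_Y\ne0$, shrink the segments until their $x$-projections are disjoint, and list the crossings $u_1,\dots,u_{2k}$ from left to right. Join $\tilde u_{2i-1}$ and $\tilde u_{2i}$ to the point halfway between them in $x$ and at the middle height of the cell. In the other regular cells, do the same with the axes exchanged.

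In a singular cell, put a vertex at the midpoint of the cell and join it to every $\tilde u$ on the boundary. Output the union $G$ of these graphs.
\end{itemize}

\begin{theorem}[Weak Correctness]\label{thm:main}
Under \textup{(N)} or \textup{(P)}, the algorithm halts. There is a set $R^+\approx R$ with $R\subseteq R^+\subseteq R^\eps$ such that
\[
G\approx S\cap R^+\qquad\text{and}\qquad \dist(G,S\cap R^+)\le\eps .
\]
The singular cells isolate exactly the singular points in $R$. The branching degree of each is the degree of the central vertex of its cell.
\end{theorem}

\begin{proof}
\emph{Termination.}
Phases 1 and 2 halt by Lemmas \ref{lem:sieve} and~\ref{lem:mark}. The region $R^t$ has finitely many singular points, and all lie in $K$. Each call of Lemma~\ref{lem:cut} takes for $J$ the stated open interval minus the projection of $K\cap D$. If $D$ meets $K$, that interval has length at least $\delta/2>4\rho$, so $J\ne\emptyset$ by Lemma~\ref{lem:mark}(c).

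Suppose rule (4) is applied infinitely often. Then it is applied to a nested sequence of boxes. Each cut multiplies the perimeter by at most $7/8$, so the boxes shrink to a point $z$. The small ones miss $K$, since rule (3) fails for them. So $z$ is not singular, and one of $f,f_X,f_Y$ is nonzero at $z$. Then rule (1) or (2) eventually applies, a contradiction. Phase 4 halts by Lemmas \ref{lem:cut} and~\ref{lem:regular}.

\emph{The cells.}
A singular cell meets $K$, but its boundary does not. So it contains a whole marked square, hence a singular point, and Lemma~\ref{lem:star} applies. Empty and regular cells contain no singular point. Since $R\subseteq R^+\subseteq R^t$, this proves the claims about singular points.

In a singular cell $B$, both $S\cap B$ and $G\cap B$ are stars, with one ray for each crossing. In a regular cell, the paths of $G$ are disjoint crosscuts, because they bend at interior points and have disjoint projections. By Lemma~\ref{lem:regular}, they pair the points $\tilde u$ just as $S$ pairs the points $u$.

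\emph{The isotopy.}
Let $\Phi:\Gamma\to\Gamma$ be a homeomorphism that is the identity off the segments $\sigma_u$ and maps each $\sigma_u$ to itself, sending $u$ to $\tilde u$. It preserves the boundary of every cell. In each cell $B$, extend $\Phi$ to map $S\cap B$ onto $G\cap B$, arc by arc. Then extend it over $B$ by Lemma~\ref{lem:extend}. On the segments $\sigma_u\subseteq\partial R^+$, erect disjoint thin triangles outside $R^+$, and extend $\Phi$ over each linearly from its apex. Let $\Phi$ be the identity elsewhere.

Now $\Phi$ is a homeomorphism of the plane with $\Phi(S\cap R^+)=G$. By Alexander's trick, $G\approx S\cap R^+$. Every cell that meets $S$ has $|B|\le\eps/2$ and is mapped to itself. So $\Phi$ moves each point of $S\cap R^+$ by at most $\eps$.

\emph{The shape of $R^+$.}
The set $R^+$ arises by pushing each side of $R$ outward by less than $t$. This is an isotopy unless $R$ has a \dt{pinch}, a grid point $v$ at which $R$ consists of just two opposite grid boxes.

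At a pinch $v$, which is not singular, we impose one more condition on $t$ in Phase~1. If $f(v)\ne0$, we require $f\ne0$ on $v+[-3t,3t]^2$. If $f(v)=0$, we require $e\cdot\nabla f\ne0$ on this square, for some $e\in\{(\pm1,\pm2),(\pm2,\pm1)\}$ that points into a missing grid box. Box functions certify this for all small enough $t$ in a halving sequence. In the first case, take any $e$ pointing this way. The segment $\{v+se:|s|\le t\}$ ends outside $R^+$, and a thin open double wedge along it, with apex $v$, misses both $S$ and $R$. Deleting these wedges from $R^+$ restores the pinches and leaves $S\cap R^+$ unchanged.
\end{proof}

\noindent REMARKS:
\\ 1. Case (N) gives the guarantee of the Weak Correctness Theorem of \citep{BCGY}, and case (P) gives that of their overall algorithm. Here both hold for $f$ itself, not for a perturbation of it. We make no claim about their particular algorithm.
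\\ 2. The a priori bounds serve only as stopping criteria near singular points. Elsewhere the subdivision is driven by the interval tests.
\\ 3. The short proof has a price. Our cells are not squares, and we isolate crossings on their sides, which \citep{PV,BCGY} avoid. Like \citep{BCGY}, we descend to a worst-case scale at singular points. We do not claim a faster algorithm.

\section{Strong Correctness}

For polynomials, the enlargement can be removed by making the grid part of the curve.

\begin{theorem}[Strong Correctness]\label{thm:strong}
For every square-free $f\in\ZZ[X,Y]$, region $R$ and $\eps>0$, a purely numerical subdivision algorithm computes a straightline graph $G'$ with $G'\approx S\cap R$ and $\dist(G',S\cap R)\le\eps$.
\end{theorem}

\begin{proof}
Let $L$ be the union of the grid lines. Multiply $f$ by an integer linear equation of each grid line that is not contained in $S$. (Containment is decided by evaluating $f$ at $\deg f+1$ points of the line.) The product $F$ is square-free, and its zero set is $S\cup L$. It has finitely many singular points, so the sieve finds a box $B_0\supseteq R$ with none on its boundary. Run the algorithm on $F$ and $B_0$, and let $\Phi$ be as in the proof above. It suffices to compute $G'=\Phi(S\cap R)$.

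Call a \dt{piece} an arc in a regular cell, or a ray without its center in a singular cell. A piece is connected, and its points are nonsingular for $F$. If it meets a grid line, it therefore lies in that line and contains no grid point. It then misses $S$ unless the line lies in $S$. If it meets no grid line, it lies in $S$ and in one component of $\RR^2\setminus L$. In both cases the piece is contained in $S\cap R$ or disjoint from it. So $G'$ is a subgraph of $G$, and we need only test the crossings and the centers.

Let $u$ be a crossing. If $\sigma_u$ meets $L$, the meeting point is $u$. It is then a known dyadic point, which we test directly. Otherwise $u\in S$, and $u\in R$ if and only if $\tilde u\in R$.

Let $p$ be the center of the star in a singular cell $B$. A grid line that meets $B$ does so in a chord contained in the star, so it passes through $p$. If there are two such lines, then $p$ is a grid point, which we test directly. Otherwise $p\in S$, since $p$ is singular for $F$. Then $p\in R$ if and only if $R$ contains the chord or, when there is no chord, the cell.
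\end{proof}

\section{Conclusion}

Once the cuts are transversal, the correctness of subdivision meshing can be checked one cell at a time, and one evaluation bound handles all singular points. Three questions remain.
\\ (a) How many cells does the algorithm produce, in terms of the geometry of the curve?
\\ (b) Can the non-local isotopy of \citep{PV,LY} be used in the regular cells without lengthening the proof?
\\ (c) Do transversal cuts help with singular surfaces, the problem posed in \citep{BCGY}?

\begin{thebibliography}{99}

\bibitem{AMW} L.~Alberti, B.~Mourrain and J.~Wintz. Topology and arrangement computation of semi-algebraic planar curves. \emph{Comput. Aided Geom. Design} 25:631--651, 2008.

\bibitem{BES} E.~Berberich, P.~Emeliyanenko and M.~Sagraloff. An elimination method for solving bivariate polynomial systems: eliminating the usual drawbacks. arXiv:1010.1386, 2010.

\bibitem{BB} M.~Burr and M.~Byrd. Certified simultaneous isotopic approximation of curves via subdivision. arXiv:2302.04908, 2023.

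\bibitem{BCGY} M.~Burr, S.~W. Choi, B.~Galehouse and C.~Yap. Complete subdivision algorithms, II: Isotopic meshing of singular algebraic curves. \emph{J. Symbolic Comput.} 47:131--152, 2012. arXiv:1102.5463.

\bibitem{CLP} J.~Cheng, S.~Lazard, L.~Pe\~naranda, M.~Pouget, F.~Rouillier and E.~Tsigaridas. On the topology of planar algebraic curves. In \emph{Proc. 25th Symp. on Computational Geometry}, 2009.

\bibitem{EKK} A.~Eigenwillig, L.~Kettner, W.~Krandick, K.~Mehlhorn, S.~Schmitt and N.~Wolpert. A Descartes algorithm for polynomials with bit-stream coefficients. In \emph{Proc. CASC}, 2005.

\bibitem{IMP} R.~Imbach, G.~Moroz and M.~Pouget. Numeric certified algorithm for the topology of resultant and discriminant curves. arXiv:1412.3290, 2014.

\bibitem{LSVY} J.-M. Lien, V.~Sharma, G.~Vegter and C.~Yap. Isotopic arrangement of simple curves: an exact numerical approach based on subdivision. arXiv:2009.00811, 2020.

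\bibitem{LY} L.~Lin and C.~Yap. Adaptive isotopic approximation of nonsingular curves: the parameterizability and nonlocal isotopy approach. \emph{Discrete Comput. Geom.} 45:760--795, 2011.

\bibitem{Milnor} J.~Milnor. \emph{Singular Points of Complex Hypersurfaces}. Princeton University Press, 1968.

\bibitem{Moise} E.~E. Moise. \emph{Geometric Topology in Dimensions 2 and 3}. Springer, 1977.

\bibitem{PV} S.~Plantinga and G.~Vegter. Isotopic approximation of implicit curves and surfaces. In \emph{Proc. Eurographics Symp. on Geometry Processing}, pages 245--254, 2004.

\bibitem{Sard} A.~Sard. The measure of the critical values of differentiable maps. \emph{Bull. Amer. Math. Soc.} 48:883--890, 1942.

\bibitem{SW} R.~Seidel and N.~Wolpert. On the exact computation of the topology of real algebraic curves. In \emph{Proc. 21st Symp. on Computational Geometry}, pages 107--116, 2005.

\bibitem{Snyder} J.~M. Snyder. Interval analysis for computer graphics. \emph{SIGGRAPH Comput. Graphics} 26(2):121--130, 1992.

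\bibitem{Wald} M.~Waldschmidt. \emph{Diophantine Approximation on Linear Algebraic Groups}. Springer, 2000.

\bibitem{Yap} C.~K. Yap. \emph{Fundamental Problems of Algorithmic Algebra}. Oxford University Press, 2000.

\end{thebibliography}

\end{document}
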